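\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\DG}{\mathcal D(G)}
\newcommand{\PAB}{\Pi^A_\alpha\otimes\Pi^B_\beta}
\newcommand{\Sg}{\Sigma}
\newcommand{\fg}{\mathfrak g}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}\newcommand{\sE}{\mathsf E}\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}\newcommand{\sU}{\mathsf U}\newcommand{\sX}{\mathsf X}
\DeclareMathOperator{\Conj}{Conj}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
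\DeclareMathOperator{\End}{End}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Fusion rules for the quantum double of a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decompose the tensor product of any two irreducible $*$-representations of the quantum double $\DG$ of a compact group $G$, without the four assumptions made by Koornwinder, Bais and Muller. For a simply connected Lie group the answer has a closed form. The measure is Lebesgue measure on a polytope, and the multiplicities do not vary over the polytope. They are governed by a subgroup of $G$, which we determine from the root system, including its component group. The nonzero multiplicities are either all finite or all infinite. For every compact connected Lie group we classify the pairs of conjugacy classes for which they are finite. Explicit examples are given for $SU(3)$, $G_2$ and $E_8$.
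\end{abstract}

\section{Introduction}

The quantum double of a group describes particles which carry both a flux and a charge. Its irreducible representations $\Pi^A_\alpha$ are labelled by a conjugacy class $A$ and an irreducible representation $\alpha$ of the centralizer $N_A$, see \cite{DPR} for finite groups and \cite{KM} for compact groups. For a finite group the fusion rules are sums over double cosets, see for instance \cite{KR}. For a compact group the sums become direct integrals.

Koornwinder, Bais and Muller \cite[Theorem 6.10]{KBM} decomposed $\PAB$ for compact $G$ under four assumptions. Representatives of the conjugacy classes, and of the double cosets in $N_A\backslash G/N_B$, must admit continuous choices. Only finitely many centralizers may occur. Most restrictively, the common centralizer of almost every pair in $A\times B$ must be the centre $Z$ of $G$. They obtain an integral over double cosets with integrand $\bigoplus_\gamma d_\alpha d_\beta d_\gamma\,\Pi^C_\gamma$, where $d_\alpha=\dim\alpha$. The true multiplicities remain implicit, since many double cosets can give the same class $C$. The case $G=SU(2)$ is worked out in \cite{KBM,BM}. The problem has returned in the study of continuous categorical symmetries \cite{JT}, where $SU(2)$ is again the worked example and the analysis of the multiplicity spaces is left aside.

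In this paper all four assumptions are removed and the multiplicities are determined. For a simply connected compact Lie group and arbitrary $A,B,\alpha,\beta$ we prove
\begin{equation}\label{main}
\PAB\;\simeq\;\kappa\bigoplus_{\gamma\in\widehat L}\dim\Hom_H(\gamma,\alpha\otimes\beta)\int_P^\oplus\Pi^{\exp t}_\gamma\,dt ,
\qquad \kappa\in\{1,\infty\}.
\end{equation}
Here $P$ is the polytope of classes contained in $AB$, the group $L$ is the centralizer of a generic element of $AB$, and $H$ is the common centralizer of a generic pair in $A\times B$. We compute $L$, $H$ and $\kappa$ from the root system, and we list all pairs with $\kappa=1$. In particular $SU(2)$ is exceptional: in every other simple group two regular classes fuse with infinite multiplicities.

Several ingredients are known. Section \ref{sec:dec} adapts Mackey's tensor product theorem \cite{Mac} and the intertwiner of \cite{KBM}. Section \ref{sec:lie} uses the convexity theorem of \cite{MW,AMM} and the cross-section argument familiar from symplectic geometry. The condition $\kappa=1$ says that $A\times B$ is a multiplicity free quasi-Hamiltonian manifold; Knop \cite{Kn} classifies such manifolds abstractly, by a polytope and a lattice. It also says that the homogeneity rank of \cite{Pu} vanishes.

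When both centralizers are Levi subgroups, $A\times B$ is a double flag variety. Its complexity was studied in \cite{Pa,Po}, and the spherical cases were classified by Littelmann and Stembridge \cite{Li,St}. When one centralizer is a Levi subgroup, the problem is one of spherical actions on flag varieties. These are classified in \cite{HNOO} for symmetric subgroups and in \cite{AP} for orthogonal and symplectic groups. Pairs of symmetric classes are also known examples. To our knowledge the formula \eqref{main}, the determination of $H$, and the classification for arbitrary pairs of classes are new.

The paper is organized as follows. Section \ref{sec:rep} fixes the notation. Section \ref{sec:dec} treats arbitrary compact groups, and section \ref{sec:lie} proves \eqref{main}. In section \ref{sec:H} we determine $L$, $H$ and $\kappa$. Section \ref{sec:fin} contains the classification, and section \ref{sec:ex} the examples.

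\section{Representations of $\DG$}\label{sec:rep}

Compact groups are assumed to be metrizable, and Haar measures are normalized. We write $N_x$ for the centralizer of $x\in G$. As a linear space $\DG=C(G\times G)$. We refer to \cite{KBM} for the Hopf $*$-algebra operations, since we need only the two formulas below.

Let $K\subset N_x$ be a closed subgroup and $\sigma$ a unitary representation of $K$ on a separable Hilbert space $V_\sigma$. Let $L^2_\sigma(G,V_\sigma)$ be the space of $L^2$-functions with $\phi(gk)=\sigma(k)^{-1}\phi(g)$. Then $\DG$ acts on it by
\begin{equation}\label{rep}
(\Pi^x_\sigma(F)\phi)(g)=\int_G F(gxg^{-1},z)\,\phi(z^{-1}g)\,dz .
\end{equation}
Induction in stages, $\phi\mapsto(g\mapsto(n\mapsto\phi(gn)))$, shows that $\Pi^x_\sigma$ is unchanged up to equivalence when $\sigma$ is replaced by $\Ind_K^{N_x}\sigma$. By Fubini's theorem $\sigma\mapsto\Pi^x_\sigma$ commutes with direct sums and integrals.

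Fix a Borel choice of representatives $g_C$ for $C\in\Conj(G)$, see the appendix. Put $N_C=N_{g_C}$ and $\Pi^C_\sigma=\Pi^{g_C}_\sigma$. The $\Pi^C_\gamma$ with $\gamma\in\widehat{N_C}$ are the irreducible $\|\cdot\|_1$-bounded $*$-representations, and they are mutually inequivalent \cite{KM}.

The representation $\PAB$ acts on the $L^2$-functions $\Phi:G\times G\to V_\alpha\otimes V_\beta$ which are covariant, in the sense that $\Phi(un_1,vn_2)=(\alpha(n_1)\otimes\beta(n_2))^{-1}\Phi(u,v)$ for $n_1\in N_A$, $n_2\in N_B$. The action is \cite[section 4]{KBM}
\begin{equation}\label{tens}
((\PAB)(F)\Phi)(u,v)=\int_G F(ug_Au^{-1}vg_Bv^{-1},z)\,\Phi(z^{-1}u,z^{-1}v)\,dz .
\end{equation}

\section{Tensor product decomposition}\label{sec:dec}

Let $G$ be any compact group. It acts on $X=A\times B$ by simultaneous conjugation, and $X/G=N_A\backslash G/N_B$. Write a point of $X$ as $p=(x,y)=(ug_Au^{-1},vg_Bv^{-1})$. Its stabilizer $G_p=N_x\cap N_y$ carries the representation
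\begin{equation}
\tau_p(h)=\alpha(u^{-1}hu)\otimes\beta(v^{-1}hv),
\end{equation}
whose equivalence class does not depend on $u$ and $v$.

For $\xi\in X/G$ let $C(\xi)$ be the class of $xy$, where $(x,y)\in\xi$. Choose $u_\xi,v_\xi$ as Borel functions of $\xi$, such that the corresponding point lies in $\xi$ and has $xy=g_{C(\xi)}$. Call its stabilizer $H_\xi\subset N_{C(\xi)}$ and its representation $\tau_\xi$.

Let $\mu$ and $\nu$ be the images in $X/G$ and in $\Conj(G)$ of the $G\times G$-invariant probability measure on $X$. Let $\mu=\int p^C\,d\nu(C)$ be the disintegration along $\xi\mapsto C(\xi)$. For $\gamma\in\widehat{N_{C(\xi)}}$ put $n(\xi,\gamma)=\dim\Hom_{H_\xi}(\gamma,\tau_\xi)$.

\begin{thm}\label{general}
For every compact group $G$ and all $A,B,\alpha,\beta$,
\begin{equation}\label{gen}
\PAB\simeq\int^\oplus_{\Conj(G)}\Big(\bigoplus_{\gamma\in\widehat{N_C}}N(C,\gamma)\,\Pi^C_\gamma\Big)d\nu(C).
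\end{equation}
Here $N(C,\gamma)=\infty$ if $\{\xi: n(\xi,\gamma)>0\}$ has positive measure for the non-atomic part of $p^C$. Otherwise $N(C,\gamma)$ is the sum of $n(\xi,\gamma)$ over the atoms $\xi$ of $p^C$.
\end{thm}

\begin{proof}
For a continuous covariant $\Phi$ put $\phi_\xi(g)=\Phi(gu_\xi,gv_\xi)$. Then $\phi_\xi\in L^2_{\tau_\xi}(G,V_\alpha\otimes V_\beta)$. The function $\|\Phi(u,v)\|^2$ descends to $X$, and integrating it orbit by orbit gives $\|\Phi\|^2=\int\|\phi_\xi\|^2d\mu(\xi)$. By \eqref{rep} and \eqref{tens}, the resulting isometry intertwines $\PAB$ with $\int^\oplus\Pi^{C(\xi)}_{\tau_\xi}d\mu(\xi)$.

The isometry is onto. Indeed, a continuous element of $L^2_{\tau_\xi}$ defines a continuous covariant function on the closed set of all points $(gu_\xi n_1,gv_\xi n_2)$. Extend it by Tietze's theorem and average over $N_A\times N_B$. This shows that it equals $\phi_\xi$ for some $\Phi$. Hence a uniformly dense sequence of continuous covariant functions gives a dense sequence in every fibre. The range is also stable under $L^\infty(\mu)$, so a vector orthogonal to it vanishes almost everywhere.

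Now integrate first over $p^C$ and use induction in stages:
\[
\PAB\simeq\int^\oplus\Pi^C_{\sigma_C}\,d\nu(C),\qquad
\sigma_C=\int^\oplus\Ind_{H_\xi}^{N_C}\tau_\xi\;dp^C(\xi).
\]
By Frobenius reciprocity, $\gamma$ occurs in $\sigma_C$ with multiplicity $\dim\int^\oplus\Hom_{H_\xi}(\gamma,\tau_\xi)\,dp^C(\xi)$. This dimension is $N(C,\gamma)$.
\end{proof}

The measurable field in \eqref{gen} is $C\mapsto\Pi^C_{\sigma_C}$, so no measurable choice of $\gamma$ is needed. Class functions act as central multipliers and generate the diagonal algebra. Therefore the class of $\nu$, and almost everywhere the numbers $N(C,\gamma)$, are invariants of $\PAB$.

\section{Connected Lie groups}\label{sec:lie}

From now on $G$ is a compact, connected, simply connected Lie group of rank $n$, unless stated otherwise. Centralizers of elements are then connected. Fix an invariant inner product, a maximal torus $T$ and a closed alcove $\mathfrak A\subset\mathfrak t$. We identify $\Conj(G)$ with $\mathfrak A$ and take $g_C\in\exp\mathfrak A$. Let $\pi:X\to G$ be the map $\pi(x,y)=xy$.

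We use the convexity theorem of \cite{MW}, in the form \cite[Theorem 7.2]{AMM}: \emph{the fibres of $\pi$ are connected, and $P=\{t\in\mathfrak A:\exp t\in AB\}$ is a convex polytope.}

After right translation, the image of $d\pi$ at $p=(x,y)$ is $(1-\Ad x)\fg+\Ad x\,(1-\Ad y)\fg$. A vector is orthogonal to this space exactly when both $x$ and $y$ fix it. So
\begin{equation}\label{dpi}
d\pi(T_pX)=\fg_p^\perp ,
\end{equation}
where $\fg_p$ is the Lie algebra of $G_p$.

Let $\mathcal F$ be the open face of $\mathfrak A$ which contains the relative interior of $P$. All points of $\exp\mathcal F$ have the same centralizer $L$, and $\mathcal F$ is parallel to the centre $\mathfrak z(\fl)$. Put $Y=\pi^{-1}(\exp\mathcal F)$ and define $s:Y\to\mathcal F$ by $\pi=\exp s$. Let $H$ be the kernel of the action of $L$ on $Y$, and let $Y_0=\{p\in Y:G_p=H\}$.

\begin{lem}\label{cross}
(a) $Y$ is a connected manifold, and $G\cdot Y\cong G\times_LY$ is open in $X$ with null complement.

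(b) $H\supset[L,L]$, and $Y_0$ is open in $Y$ with null complement. The class of $\tau=\tau_p|_H$ does not depend on $p\in Y$.

(c) $\dim P=\dim L/H=n-\rk H$. As a map to the affine span of $P$, the map $s$ is a submersion at $p$ exactly when $G_p/H$ is finite.
\end{lem}

\begin{proof}
(a) As $P\subset\overline{\mathcal F}$, the set $G\cdot Y$ is where the rank of $1-\Ad(xy)$ is maximal. Its complement is a proper real-analytic subset of the connected manifold $X$. The map $\pi$ sends $G\cdot Y$ equivariantly into the submanifold $G/L\times\mathcal F$ of $G$. Hence $Y$ is a manifold and $G\cdot Y\cong G\times_LY$. The map $s$ is proper, has connected fibres, and has the convex image $P\cap\mathcal F$. So $Y$ is connected.

(b) The tangent space of $G/L\times\mathcal F$ is $\fl^\perp\oplus\mathfrak z(\fl)$. Thus \eqref{dpi} gives, for $p\in Y$,
\begin{equation}\label{ds}
\fg_p^\perp=\fl^\perp\oplus ds(T_pY).
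\end{equation}
In particular $\fg_p\supset[\fl,\fl]$, and $L$ acts on $Y$ through a torus. For a torus acting on a connected manifold, the principal isotropy group is the kernel. This gives the claim on $Y_0$. The multiplicities of the irreducible representations of $H$ in $\tau_p$ are continuous integer functions of $p$, hence constant.

(c) By \eqref{ds} the image of $ds$ lies in $\fl\cap\mathfrak h^\perp$, with equality exactly when $\fg_p=\mathfrak h$. Since $Y$ is connected, the affine span of $P$ is parallel to $\fl\cap\mathfrak h^\perp$.
\end{proof}

The points of $G\cdot Y_0$ will be called \emph{generic}. They form an open dense set, and $H$ is a principal isotropy group of $X$. Define $c=c_{AB}$ by
\begin{equation}\label{c}
2c=\dim X/G-\dim P=\dim X/G-(n-\rk H).
\end{equation}

\begin{thm}\label{closed}
Let $dt$ be Lebesgue measure on the affine span of $P$. We have $c\ge0$, and for all $\alpha,\beta$
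\[
\PAB\simeq\kappa\bigoplus_{\gamma\in\widehat L}\dim\Hom_H(\gamma,\tau)\int_P^\oplus\Pi^{\exp t}_\gamma\,dt,
\qquad
\kappa=\begin{cases}1,&c=0,\\ \infty,&c>0.\end{cases}
\]
Each $\gamma|_H$ is irreducible, so for $c=0$ the multiplicities are at most $d_\alpha d_\beta/d_\gamma$.
\end{thm}

\begin{proof}
By Lemma \ref{cross}, $\mu$ and $\nu$ are images of a measure on $Y$ with positive smooth density. The critical set of $s$ is null in $Y$, and by Sard's theorem the critical values are null in $P$. Hence $\nu$ is equivalent to $dt$ on $P$.

Let $t\in P\cap\mathcal F$ be a regular value and $C$ its class. The fibre $s^{-1}(t)$ is a compact connected manifold. The conditional measure on it has positive smooth density, and $p^C$ is its image in $s^{-1}(t)/L$. The torus $L/H$ acts on the fibre with finite stabilizers, so its orbits have codimension $\dim Y-2\dim P=2c$. If $c=0$, the fibre is one orbit and $p^C$ is a point mass. If $c>0$, all orbits are null and $p^C$ has no atoms.

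For almost every $t$, the set $Y_0$ has full measure in the fibre, and there $n(\xi,\gamma)=\dim\Hom_H(\gamma,\tau)$. Now apply Theorem \ref{general}. The last statement follows from $H\supset[L,L]$.
\end{proof}

Any compact connected Lie group is a quotient $\widetilde G/\Gamma$, where $\Gamma$ is finite and central and $\widetilde G$ is the product of a torus and a simply connected group. The torus plays no role above. Lift $A$ and $B$ to classes of $\widetilde G$, and define $P$ and $c$ by these lifts.

\begin{cor}\label{conn}
For $G=\widetilde G/\Gamma$, the measure $\nu$ is equivalent to the image of Lebesgue measure on $P$. If $c>0$, then $N(C,\gamma)\in\{0,\infty\}$ for almost all $C$. If $c=0$, then for almost all $C$ every $N(C,\gamma)$ is finite, being a sum of at most $|\Gamma|$ terms $n(\xi,\gamma)$.
\end{cor}

\begin{proof}
The map $\widetilde X\to X$ is an equivariant finite covering, and at most $|\Gamma|$ classes $\widetilde C$ lie over a given $C$. So $p^C$ is a convex combination of the images of the measures $p^{\widetilde C}$ under a finite-to-one map. It has no atoms if $c>0$, and consists of at most $|\Gamma|$ atoms if $c=0$.
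\end{proof}

\section{The principal isotropy group}\label{sec:H}

We now compute the data in Theorem \ref{closed}, in two steps. First we compare $X$ with the fixed point sets of subgroups of $T$. This gives $c$, $L$ and the identity component of $H$, and reduces the problem to a simple group with $H$ finite. Then we determine $H$ in that case.

\subsection{A formula in terms of roots}

Let $\Sg$ be the root system, regarded as a set of characters of $T$, and $W$ the Weyl group. Put $a=g_A$ and $b=g_B$, and let $\Sg_A,\Sg_B$ be the sets of roots trivial on $a,b$. The sets which arise in this way are those whose base is a proper subdiagram of the extended Dynkin diagram, for each simple factor.

More generally let $\Psi$ be the set of roots trivial on a subset $E\subset T$. Let $G_\Psi$ be the identity component of the centralizer of $E$, and $S_\Psi$ the identity component of its centre. We call $\Psi$ a \emph{Levi subsystem} if $E$ can be taken to be a torus, that is, if $\Psi$ is the intersection of $\Sg$ with a linear subspace. For $w\in W$ put
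\begin{equation}
f(\Psi,w)=|\Psi|-|\Psi\cap\Sg_A|-|\Psi\cap w\Sg_B|-\rk\Psi,\qquad
q(\Psi,w)=\tfrac12\big(f(\Psi,w)-\rk\Psi\big).
\end{equation}
For $\Psi=\Sg$ we omit $w$. Let $X'\subset X$ be the product of the $G_\Psi$-classes of $a$ and $w(b)$, and let $H'$ be a principal isotropy group of $G_\Psi$ on $X'$. The torus $S_\Psi$ acts trivially on $X'$, and counting dimensions gives
\begin{equation}\label{dimX}
\dim X'/G_\Psi=f(\Psi,w)+\dim H'/S_\Psi .
\end{equation}

\begin{lem}\label{fix}
We have $\dim X'/G_\Psi\le\dim X/G$ and $q(\Psi,w)\le c$. If the first inequality is an equality, then $X'$ contains generic points of $X$ which are principal for $G_\Psi$.
\end{lem}

\begin{proof}
Among the $G_\Psi$-principal points of $X'$ choose $p$ so that $G_p$ has least dimension, and then fewest components. By the slice theorem, all points of $X'$ near $p$ have the same $G$-orbit type. Let $\mathcal N=T_pX/\fg p$.

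Since $E$ fixes $X'$ pointwise, $T_pX'\cap\fg p\subset(\fg p)^E=\fg_\Psi p$. So $\mathcal N'=T_pX'/\fg_\Psi p$, of dimension $\dim X'/G_\Psi$, embeds in $\mathcal N$. It lies in $\mathcal N^{G_p}$, because near $p$ the set $X'$ lies in the orbit type stratum of $p$. Lemma \ref{bredon}, applied to $G_p$ on $\mathcal N$, gives
\[
\dim X/G\ge\dim X'/G_\Psi+\rk G_p-\rk H .
\]
The first inequality follows from $\rk G_p\ge\rk H$. The second follows from $\rk G_p\ge\dim S_\Psi=n-\rk\Psi$, together with \eqref{c} and \eqref{dimX}.

Suppose that $\dim\mathcal N'=\dim X/G=\dim\mathcal N/G_p$. A nonzero orthogonal representation has an orbit space of positive dimension, so $\mathcal N'=\mathcal N$. Then $G\times X'\to X$ is a submersion at $(e,p)$. Hence every neighbourhood of $p$ in $X'$ contains generic points.
\end{proof}

\begin{thm}\label{roots}
With $\Psi$ running over the Levi subsystems (including $\emptyset$) and $w$ over $W$,
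\begin{equation}\label{max}
\dim X/G=\max f(\Psi,w),\qquad c=\max q(\Psi,w).
\end{equation}
Let $(\Psi,w)$ be any pair which maximizes $f$. Then $\dim P=\rk\Psi$, and $X'$ contains a generic point $p=(x,y)$ with $xy\in T$. The group $N_{xy}$ has root system
\begin{equation}\label{SL}
\Sg_L=\{\eta\in\Sg:\ \eta\perp\Psi,\ \eta(a\,w(b))=1\}.
\end{equation}
Moreover $G_p=H'\,[N_{xy},N_{xy}]$, where $H'=G_p\cap T$ is a principal isotropy group of $G_\Psi$ on $X'$ and has identity component $S_\Psi$.
\end{thm}

\begin{proof}
By Lemma \ref{fix} and \eqref{dimX} it suffices, for \eqref{max}, to find one pair which gives equality. Let $p=(x,y)$ be generic and let $S$ be a maximal torus of $G_p$. After conjugation $S\subset T$. The centralizer of $S$ is a group $G_\Psi$ with $\Psi$ Levi, and it contains $x$ and $y$. Both are $G_\Psi$-conjugate into $T$. After a further conjugation by the normalizer of $T$, we have $p\in X'$ for some $w$.

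The torus $S_\Psi$ contains $S$ and lies in $G_p$, so $S_\Psi=S$. The group $G_p\cap G_\Psi$ has identity component $S$. As $G_p$ acts trivially on $\mathcal N$ and $T_pX'=(T_pX)^S$, we have $\mathcal N=T_pX'/\fg_\Psi p$. Hence $\dim X/G=f(\Psi,w)$. Also $n-\rk H=\rk\Psi$, so $c=q(\Psi,w)$.

Now let $(\Psi,w)$ be any maximizer of $f$. By \eqref{dimX} and Lemma \ref{fix}, $H'$ has identity component $S_\Psi$, and we can take $H'=G_p\cap G_\Psi$ with $p\in X'$ generic. So $S_\Psi$ is a maximal torus of $G_p$, and $\dim P=\rk\Psi$. Conjugate $p$ by $G_\Psi$ so that $xy\in T$.

If $\eta$ is a root of $N_{xy}$, its coroot circle lies in $G_p\cap T$ by Lemma \ref{cross}(b). It therefore lies in $S_\Psi$, which means $\eta\perp\Psi$. Next, $xy$ and $a\,w(b)$ differ by an element of $T\cap[G_\Psi,G_\Psi]$, and all roots orthogonal to $\Psi$ are trivial on this torus. This proves \eqref{SL}. Finally, the centralizer of $S_\Psi$ in $N_{xy}$ is connected and has no roots. So it is $T$, and $H'=G_p\cap T$. The formula for $G_p$ follows from $[N_{xy},N_{xy}]\subset G_p\subset N_{xy}$.
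\end{proof}

The groups $L$ and $H$ are obtained from $N_{xy}$ and $G_p$ by a Weyl group element which moves $xy$ into $\exp\mathfrak A$.

In particular $H$ is finite, or equivalently $AB$ has interior points, if and only if $\Sg$ itself maximizes $f$. In that case
\begin{equation}\label{finite}
L=T,\qquad c=q(\Sg)\ge0 .
\end{equation}
Root-counting conditions of this kind were shown by Wright \cite{Wr} to be sufficient for the absolute continuity of convolutions of orbital measures; see \cite{Ha} for type $\sB$. For double flag varieties the bound $c\ge q(\Sg)$ is in \cite{Po}.

\subsection{The component group}

Write $G_\Psi=S_\Psi\prod G_i$, with $G_i$ simple and simply connected. Then $X'$ is a product of spaces $X_i$, each a product of two classes of $G_i$. Thus $H'=S_\Psi\prod H_i$, where $H_i$ is a finite principal isotropy group for $G_i$ on $X_i$. It remains to find these groups.

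We call a class $A$ \emph{symmetric} if $\fn_A$ is the fixed algebra of an involution of $\fg$. Then $\dim\fn_A\ge|\Sg|/2$, and we call $A$ \emph{split} if equality holds. The split involutions form one conjugacy class. We also use Reeder's inequality \cite{Re}: \emph{an inner automorphism of order dividing $k$ of a semisimple Lie algebra with root system $\Sg$ has a fixed algebra of dimension at least $|\Sg|/k$.}

\begin{prop}\label{comp}
Let $G$ be simple and $H$ finite.
\begin{itemize}
\item[(a)] If $A$ and $B$ are split, then $H=\{t\in T:t^2=e\}$.
\item[(b)] Suppose they are not both split, and $\Sg$ has type $\sB_n$ $(n\ge3)$ or $\sF_4$. Suppose that the numbers of short roots in $\Sg_A$ and in $\Sg_B$ add up to the number in $\Sg$. Then $H$ is the centre of the long root subgroup, which is $Spin(2n)$ or $Spin(8)$ respectively.
\item[(c)] In all other cases $H=Z$.
\end{itemize}
\end{prop}

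\begin{proof}
In case (a), $X=G/K\times G/K$ with $G/K$ a split symmetric space. The principal isotropy group is the centralizer in $K$ of a Cartan subspace, which is the $2$-torsion of a maximal torus. As $H\subset T$, this proves (a).

\emph{Step 1.} Suppose $H\ne Z$. Let $p=(x,y)$ be generic, and let $h\in G_p$ have prime order $k$ modulo $Z$. The centre of $N_h$ lies in $G_p$, so $N_h$ is semisimple. Its diagram arises from the extended Dynkin diagram by deleting a node with mark $k$.

Let $\fm$ be the complexification of $\fn_h^\perp$. The element $h$ acts trivially on the normal space $\fg/(\fn_x+\fn_y)$, and $\fn_x\cap\fn_y=0$. Hence $\fm=\fm^x\oplus\fm^y$, where the superscripts denote fixed vectors. By orthogonal projection,
\begin{equation}\label{split}
\dim M=\dim M^x+\dim M^y
\end{equation}
for every subspace $M\subset\fm$ stable under $x$ and $y$.

We call $h$ \emph{exceptional} if $N_h\subset G$ is one of
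\[
\sD_n\subset\sB_n\ (n\ge3),\quad \sB_4\subset\sF_4,\quad \sA_2\subset\sG_2,\quad \sA_7\subset\sE_7,\quad \sD_8\subset\sE_8,\quad \sA_8\subset\sE_8 .
\]
In all other cases the Borel--de Siebenthal list shows that $\fm$ contains $V_1\otimes V_2^*$, with $V_1,V_2$ irreducible modules of the universal cover of $N_h$. In the classical types $k=2$, and the $V_i$ are the defining modules of the two orthogonal or symplectic factors. In the exceptional types the dimensions are as follows.
\[
\begin{array}{c|ccccc}
&\sG_2&\sF_4&\sE_6&\sE_7&\sE_8\\ \hline
k=2&(2,4)&(2,14)&(2,20)&(2,32)&(2,56)\\
k=3,5&&(3,6)&(3,9)&(3,15)&(3,27),\ (5,10)
\end{array}
\]
For $k=2$ we have $\fm=V_1\otimes V_2^*$, and $\fn_h$ acts faithfully on $V_1\oplus V_2$. The only $V_i$ with a zero weight is the odd orthogonal module, which we take to be $V_2$. That weight has multiplicity one.

\emph{Step 2. If $h$ is not exceptional, then $A$ and $B$ are split.} Lift $x$ and $y$ to the cover. When they move slightly in their $N_h$-classes, $xy$ sweeps out an open set, by \eqref{dpi}. So we may assume that no nonzero weight of $V_i$ takes at $xy$ a value which is an eigenvalue of $x$ times an eigenvalue of $y$. Decompose $V_1$ and $V_2$ into pieces irreducible under the group generated by $x$ and $y$. A piece of dimension one must then be the zero weight space.

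For a piece $M$ of dimension $d\ge2$, let $m(M)$ be the vector of eigenvalue multiplicities of $x$ on $M$, followed by those of $y$. It is indexed by two copies of the unit circle. Rescale $x$ and $y$ into $SU(d)$, where their common centralizer is finite. Then \eqref{finite} for $SU(d)$ reads
\[
\|m(M)\|^2\le d^2-d+2\le d^2 .
\]
(This is a case of Scott's inequality \cite{Sc}.) For two such pieces $M_i\subset V_i$, \eqref{split} applied to $M_1\otimes M_2^*$ says $\langle m(M_1),m(M_2)\rangle=d_1d_2$. By Cauchy--Schwarz, $d_1=d_2=2$ and $m(M_1)=m(M_2)$.

Both $V_i$ contain a piece of dimension at least two. Hence all such pieces have dimension two, and $x$ has the same two distinct eigenvalues $\lambda,\lambda'$ on each. In particular $\dim V_1$ is even, so $k=2$.

If there is a one-dimensional piece $\ell$, then $x$ acts on it by $\pm1$. Neither $x$ nor $y$ is scalar on $M_1$, so \eqref{split} for $M_1\otimes\ell^*$ shows that $\lambda$ or $\lambda'$ is $\pm1$. Since $V_1$ is self-dual, $\{\lambda,\lambda'\}=\{1,-1\}$. In this case, and whenever $\lambda'=-\lambda$, the element $x^2$ is scalar on $V_1\oplus V_2$. So $\Ad x$ is an involution.

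In the remaining case let $J$ be $1$ on the $\lambda$-eigenspace of $V_1\oplus V_2$ and $-1$ on the $\lambda'$-eigenspace. The numbers $1,\lambda/\lambda',\lambda'/\lambda$ are distinct, so $\ad J$ is a polynomial in $\Ad x$ on $\End(V_1\oplus V_2)$. It is therefore a derivation of $(\fn_h)_{\mathbb C}$, hence inner. As $J$ is traceless on each $V_i$, Schur's lemma gives $J\in(\fn_h)_{\mathbb C}$. On $\fg_{\mathbb C}$ the operator $\ad J$ has eigenvalues $0,\pm2$ and kernel $(\fn_x)_{\mathbb C}$. So $\fn_x$ is the fixed algebra of the involution $\exp(\frac{\pi i}2\ad J)$.

Thus $A$ is symmetric, and likewise $B$. Since $q(\Sg)\ge0$ means $\dim\fn_A+\dim\fn_B\le|\Sg|$, both are split.

\emph{Step 3. Exceptional $h$.} For $\sA_2\subset\sG_2$, apply \eqref{split} to $\mathbb C^3\subset\fm$. One of $x,y\in SU(3)$ fixes a plane and so is the identity. This contradicts the finiteness of $H$.

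In the three cases of type $\sE$ we have $\dim\fn_h=|\Sg|/k$, so $\dim\fm=(1-\frac1k)|\Sg|+n$. Reeder's inequality for $[\fn_x,\fn_x]$ gives $\dim\fm^x\le(1-\frac1k)|\Sg_A|+\rk\Sg_A$, and similarly for $y$. By \eqref{finite}, $|\Sg_A|+|\Sg_B|=|\Sg|-2n-2c$. So \eqref{split} yields
\[
(1-\tfrac1k)(2n+2c)+n\le\rk\Sg_A+\rk\Sg_B\le2n .
\]
Hence $k=2$ and $c=0$, and both subsystems have rank $n$. The possible numbers of positive roots are $31,28,18,13$ in $\sE_7$ and $64,56,39,36,29,26,20,19$ in $\sE_8$. The two numbers must add up to $56$ and $112$ respectively. This leaves $(\sA_7,\sA_7)$ and $(\sD_8,\sD_8)$, which are split. The proposition is now proved for all types other than $\sB_n$ and $\sF_4$.

For $\sD_n\subset\sB_n$, the space $\fm$ is the sum of the short root spaces, and \eqref{split} is the condition in (b).

For $\sB_4\subset\sF_4$, recall that the $24$ short roots form three orthogonal frames of $8$ roots. A subsystem $\sB_4$ consists of the long roots and one frame, so $\dim\fm=16$. The subsystems $\sC_3$ and $\sA_1\sC_3$ have $4$ short roots in each frame, $\sB_4$ has $8$ short roots, and every other proper $\Sg_A$ has at most $6$. So \eqref{split} forces $\Sg_A,\Sg_B\in\{\sC_3,\sA_1\sC_3,\sB_4\}$. Now $q(\Sg)\ge0$ excludes $\sB_4$, and the condition in (b) holds. This proves (c).

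\emph{Step 4.} Assume the conditions of (b), and let $\Psi$ be the set of long roots. Then $f(\Psi,1)=f(\Sg)=\dim X/G$. By Lemma \ref{fix}, $X'$ contains a generic point $p$ which is principal for $G_\Psi$. Its stabilizer lies in the torus $N_{xy}\subset G_\Psi$, so it is a principal isotropy group for $G_\Psi$.

By the cases already proved, $G_p$ is the centre of $G_\Psi$ or the $2$-torsion of $N_{xy}$. In the second case it contains $\theta^\vee(-1)$ for a long root $\theta$. This element has centralizer $\sD_2\sB_{n-2}$ or $\sA_1\sC_3$, so it is not exceptional. By step 2 both classes would be split, contrary to assumption.
\end{proof}

This determines $H$ for all $A$ and $B$, and the numbers in Theorem \ref{closed} become weight multiplicities. Keep the point $p$ of Theorem \ref{roots}, and let $\gamma$ have highest weight $\lambda$. By Weyl's character formula, $\dim\Hom_{G_p}(\gamma,\tau_p)$ is the coefficient of $\lambda|_{H'}$ in
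\begin{equation}\label{weyl}
\chi_{\tau_p}(t)\prod_{\eta\in\Sg_L^+}\big(1-\eta(t)^{-1}\big),\qquad t\in H'.
\end{equation}
If each factor $G_i$ has rank one or falls under (b) or (c), then $p$ can be chosen so that $H'$ is central in a subgroup within which $x$ and $y$ are conjugate to $a$ and $w(b)$. Then $\chi_{\tau_p}(t)=\chi_\alpha(t)\chi_\beta(w^{-1}(t))$. For a factor under (a), the group $H_i$ sits in both $N_x\cap G_i$ and $N_y\cap G_i$ as the centralizer of a Cartan subspace.

We also obtain the exact scope of the main assumption of \cite{KBM}.

\begin{cor}\label{scope}
Let $G$ be simple of rank $n>1$. Then $H=Z$ if and only if $\Sg$ maximizes $f$ and neither (a) nor (b) of Proposition \ref{comp} applies. In that case $\Pi^C_\gamma$ occurs exactly for those $\gamma\in\widehat T$ which agree on $Z$ with the central character of $\alpha\otimes\beta$. Its multiplicity is $d_\alpha d_\beta$ if $q(\Sg)=0$, and $\infty$ otherwise.
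\end{cor}

\section{Finite multiplicities}\label{sec:fin}

By Theorem \ref{closed} and Corollary \ref{conn}, the multiplicities are finite exactly when $c=0$. The number $c$ is additive over simple factors, and it vanishes if $A$ or $B$ is central. So let $G$ be simple and let $A,B$ be noncentral.

In type $\sA_{n}$ a subsystem $\Sg_A$ is given by a partition of $n+1$, namely the eigenvalue multiplicities. In types $\sB_n$, $\sC_n$, $\sD_n$ it has the form $\sB_p\sD_{p'}$, $\sC_p\sC_{p'}$, $\sD_p\sD_{p'}$ respectively, times a product of factors $\sU_l$. Here $\sU_l$ is the system $\sA_{l-1}$ on $l$ coordinates, and the indices add up to $n$. Factors of index zero are omitted, and $\sD_1=\sU_1=\emptyset$ counts as a factor. Put $\delta=|\Sg^+|-n-|\Sg_A^+|$, so that $q(\Sg)=\delta-|\Sg_B^+|$.

\begin{table}[ht]
\small\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{2.6cm}|l|p{4.5cm}|p{4.3cm}|}\hline
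&$\Sg_A$&$\delta$&$\Sg_B$&obstructions\\ \hline
B1&$\sD_n$&$0$&arbitrary&\\
B2&$\sB_{n-1}\sU_1$&$n-1$&$\sB_p\sD_{p'}$, $\sB_p\sU_l$&$(\sB_1\sU_1,\sU_1^2)$\\
B3&$\sU_n$, or $\sB_r\sD_{r'}$ with $r\ge1$, $r'\ge2$&$\le\binom n2$&$\sB_p\sD_{p'}$, $\sU_n$&$(\sU_2,\sU_1^2)$, $(\sB_1\sU_1,\sU_1^2)$, $(\sU_3,\sB_1\sU_2)$, $(\sB_1\sD_2,\sB_1\sU_2)$\\ \hline
C1&$\sC_{n-1}\sC_1$&$n-2$&at most two factors $\sU$&$(\sC_2\sC_1,\sU_1^3)$\\
C2&$\sC_{n-1}\sU_1$&$n-1$&at most one factor $\sU$&$(\sC_1\sU_1,\sU_1^2)$\\
C3&$\sU_n$&$\binom n2$&$\sC_p\sC_{p'}$, $\sU_n$, $\sC_{n-1}\sU_1$&$(\sU_2,\sU_1^2)$, $(\sU_3,\sC_1\sU_2)$, $(\sU_3,\sC_1^2\sU_1)$\\
C4&$\sC_r\sC_{r'}$, $r\ge r'\ge2$&$2rr'-n$&$\sC_p\sC_{p'}$, $\sU_n$, $\sC_p\sC_{p'}\sU_1$, $\sC_{n-2}\sU_1^2$, and $\sC_{n-l}\sU_l$ if $l\le3$ or $r'=2$&$(2^2;1^4)$, $(\sC_2^2,\sU_3\sU_1)$, $(\sC_3^2,\sC_1\sU_5)$, $(\sC_3^2,\sC_2\sU_4)$\\ \hline
D1&$\sD_{n-1}\sU_1$&$n-2$&at most two factors&$(\sD_2\sU_1,\sU_1^3)$\\
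D2&$\sD_r\sD_{r'}$, $r,r'\ge2$&$2rr'-n$&$\sD_p\sD_{p'}$, $\sU_n$&$(\sD_2\sU_1,\sU_1^3)$, $(\sD_2^2,\sD_2\sU_2)$, $(\sD_2^2,\sU_3\sU_1)$, $(\sD_2^2,\sU_2^2)$\\
D3&$\sU_n$, $n\ge5$&$\frac{n(n-3)}2$&$\sD_p\sD_{p'}$, $\sU_n$, $\sU_{n-1}\sU_1$, $\sD_{n-2}\sU_1^2$, $\sD_{n-2}\sU_2$, $\sD_{n-3}\sU_3$&$(2^2;1^4)$, $(\sU_5,\sD_2^2\sU_1)$, $(\sU_6,\sD_2\sU_4)$\\ \hline
\end{tabular}
\caption{The pairs with $c=0$ in types $\sB_n$ $(n\ge3)$, $\sC_n$ $(n\ge2)$ and $\sD_n$ $(n\ge4)$. The last column is used only in the proof.}\label{tab}
\end{table}

\begin{thm}\label{list}
The multiplicities in $\PAB$ are finite if and only if, up to interchanging $A$ and $B$ and applying an automorphism of $\Sg$ to both, one of the following holds.
\begin{itemize}
\item[(i)] $A$ and $B$ are both symmetric.
\item[(ii)] The type is $\sA$, and the partition of $A$ has two parts. Moreover one of these parts is $1$; or the partition of $B$ has two parts; or the partition of $B$ has three parts, and either it has a part $1$ or that of $A$ has a part $2$.
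\item[(iii)] The type is $\sB$, $\sC$ or $\sD$, and $(\Sg_A,\Sg_B)$ appears in Table \ref{tab}.
\item[(iv)] The type is $\sE_6$, with $\Sg_A=\sD_5$ and $\Sg_B\in\{\sA_5,\sA_4\sA_1,\sD_4\}$; or it is $\sE_7$, with $\Sg_A=\sE_6$ and $\Sg_B\in\{\sD_6,\sA_6\}$.
\item[(v)] The type is $\sF_4$, with $\Sg_A=\sB_4$ and $|\Sg_B^+|\ge4$.
\item[(vi)] The type is $\sG_2$, with $\Sg_A=\sA_2$ and $\Sg_B\ne\emptyset$.
\end{itemize}
\end{thm}

\begin{proof}
A \emph{restriction} of $(\Sg_A,\Sg_B)$ is a pair $(\Psi\cap u\Sg_A,\Psi\cap v\Sg_B)$, with $\Psi$ an irreducible Levi subsystem and $u,v\in W$. The function $q$ is additive over the components of $\Psi$. So by \eqref{max}, $c=0$ if and only if every restriction has $q\le0$. This is automatic in rank one. If $A$ is symmetric, then $|\Psi\cap u\Sg_A|+\rk\Psi\ge|\Psi|/2$. Hence (i) implies $c=0$.

\emph{Two Levi subsystems.} In this case $X$ is a product of two flag varieties of $G_{\mathbb C}$. By the equivalence theorem of \cite{HW}, it is spherical exactly when $\dim X/G=n-\rk H$, that is, when $c=0$. In types $\sA$ and $\sE$ the spherical products are those in (ii) and (iv), together with $(\sD_5,\sD_5)$ in $\sE_6$ and $(\sE_6,\sE_6)$ in $\sE_7$, which fall under (i). See \cite{Li,St} or \cite[Theorems 1 and 2]{Po}. This settles type $\sA$, where every $\Sg_A$ is Levi. We note that the pairs of partitions $(1^3;1^3)$ and $(2^2;1^4)$ have $q=1$.

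\emph{Types $\sB,\sC,\sD$: necessity.} Write $\Sg=\sX_n$. A restriction to $\sX_m$ lowers the indices of the factors, in any way which makes their sum $m$. A restriction to $\sA_{m-1}$ gives a partition of $m$. To this partition a factor $\sB,\sC,\sD$ contributes at most one part and a factor $\sU$ at most two, of total size at most the index. All such partitions occur, unless $m=n$ in type $\sD$.

Let $e(\Sg_A)$ be the largest possible number of parts. It is the number of factors $\sB,\sC,\sD$ plus the sum of $\min(l,2)$ over the factors $\sU_l$. To avoid the restriction $(1^3;1^3)$ we may assume $e(\Sg_A)\le2$. Then $\Sg_A$ is in Table \ref{tab}, with three exceptions:
\[
\sU_4\subset\sD_4,\qquad \sD_{n-1}\sU_1\subset\sB_n,\qquad \sU_1^2\subset\sC_2 .
\]
Triality carries the first to row D1. The other two restrict to $\emptyset$ in $\sB_2=\sC_2$, so every restriction of $\Sg_B$ to this system must have at least two positive roots. This forces $\Sg_B=\sD_n$ and $\Sg_B=\sC_1\sC_1$ respectively, and these pairs are in rows B1 and C1.

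In each row, every pair in the last column has $q>0$. A subsystem $\Sg_B$ which is not listed gives one of these pairs as a restriction. Outside rows C4 and D3 this is read off by lowering indices. In those two rows the obstruction $(2^2;1^4)$ first forces $e(\Sg_B)\le3$, which leaves
\[
\sX_p\sX_{p'},\quad \sX_p\sX_{p'}\sU_1,\quad \sX_p\sU_l,\quad \sX_{n-2}\sU_1^2,\quad \sU_{n-1}\sU_1 .
\]
The other obstructions remove exactly the unlisted ones among these.

\emph{Types $\sB,\sC,\sD$: sufficiency.} Every restriction of type $\sA$ of a listed pair is in (ii) or contains a partition with one part. Indeed, in rows B1, B2, C1, C2, D1 the first partition is $(m)$ or $(m-1,1)$. In rows B3, C3, D2 both have at most two parts. In rows C4, D3 the first has at most two parts and the second at most three. If the second has three, then one of them is $1$, unless $r'=2$ in row C4.

Lowering indices turns a listed pair into a pair of a listed form, or into one with a member equal to $\sX_m$. So it remains to check $|\Sg_B^+|\ge\delta$ for the listed forms, allowing also $\sB_2$, $\sD_3$, and $n=3,4$ in row D3. Pairs of symmetric classes are already done, which covers D2. It also covers C3, except for a pair which lies in C2. Row B1 is trivial. For B2, C1, C2, D1 use that a factor of index $l$ has at least $l-1$ positive roots, and at least $l$ if it is $\sB_l$ or $\sC_l$. In B3 all subsystems have at least $\binom n2$ positive roots.

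In row C4 we have $\delta\le n^2/2-n$. For $\sC_p\sC_{p'}\sU_1$, $\sC_{n-2}\sU_1^2$ and $\sC_{n-3}\sU_3$, the number of positive roots exceeds $n^2/2-n$ by at least
\[
\tfrac12,\qquad \tfrac12(n-2)(n-4),\qquad \tfrac12(n-4)(n-6)\ge-\tfrac12 .
\]
This suffices, because $|\Sg_B^+|-\delta$ is an integer. The systems $\sC_{n-l}\sU_l$ with $l\le2$ contain $\sC_{n-2}\sU_1^2$. If $r'=2$, then $\delta=3n-8$ and $p^2+\binom l2\ge(3p-2)+(3l-6)=\delta$.

In row D3, $|\Sg_B^+|-\delta$ equals $1$, $\frac12(n-3)(n-4)$ and $\frac12(n-5)(n-6)$ for $\sU_{n-1}\sU_1$, $\sD_{n-2}\sU_1^2$ and $\sD_{n-3}\sU_3$. Finally $\sD_{n-2}\sU_2$ contains $\sD_{n-2}\sU_1^2$.

\emph{Type $\sE$.} We may suppose that $\Sg_A$ is not Levi. The condition $q(\Sg)\le0$ reads $|\Sg_A^+|+|\Sg_B^+|\ge30,56,112$ for $\sE_6,\sE_7,\sE_8$. Inspection of the extended diagrams leaves the following cases, where the numbers of positive roots are in brackets.
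\[
\begin{array}{c|l|l}
&\Sg_A&\Sg_B\\ \hline
\sE_6&\sA_5\sA_1\,(16)&\sD_5\,(20),\ \sA_5\sA_1,\ \sA_5\,(15)\\
\sE_7&\sD_6\sA_1\,(31),\ \sA_7\,(28)&\sE_6\,(36),\ \sD_6\sA_1,\ \sA_7,\ \sD_6\,(30)\\
\sE_8&\sE_7\sA_1\,(64),\ \sD_8\,(56)&\sE_7\sA_1,\ \sD_8,\ \sE_7\,(63)
\end{array}
\]
All of these are symmetric, except for the last entry in each row. That entry is the set $\theta^\perp$ of roots orthogonal to a root $\theta$.

Let $\Psi$ be the standard Levi subsystem $\sD_4$ and take $\theta\in\Psi$. Then $\Psi\cap\theta^\perp$ has three positive roots. Up to conjugacy, $\Sg_A$ is either $\{\pm\theta\}\cup\theta^\perp$ or, for $\sA_7$ and $\sD_8$, the set of roots of even height. In both cases $\Psi\cap\Sg_A$ has four positive roots. So $q=12-4-3-4=1$, and these pairs are excluded.

\emph{Type $\sF_4$.} Here $q(\Sg)=20-|\Sg_A^+|-|\Sg_B^+|$. The subsystems $\sB_4$ and $\sA_1\sC_3$ have $16$ and $10$ positive roots, and all others have at most $9$. So either both are $\sA_1\sC_3$, which is symmetric, or (v) holds.

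Conversely, assume (v). The proper irreducible Levi subsystems of rank at least two are $\sA_2,\tilde\sA_2,\sB_2,\sB_3,\sC_3$. The description by frames shows that $\sB_4$ contains at least $3,1,2,6,5$ of their positive roots. So $q\le0$, except possibly when $\Psi=\sC_3$ is disjoint from $w\Sg_B$. Now $\sC_3=\theta^\perp$ for a long root $\theta$. In the disjoint case $\theta^\vee$ defines a positive system in $w\Sg_B$, on which it takes the value $1$, or the value $2$ at $\theta$. So $\theta$ is the only possible non-simple positive root, and $w\Sg_B$ is $\sA_2$ or a product of systems of rank one. There are at most three such factors, since the extended diagram is a path with five nodes. This contradicts $|\Sg_B^+|\ge4$.

\emph{Type $\sG_2$.} The only condition is $q(\Sg)=4-|\Sg_A^+|-|\Sg_B^+|\le0$. This leaves (vi) and the symmetric pair $(\sA_1\tilde\sA_1,\sA_1\tilde\sA_1)$.
\end{proof}

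\section{Explicit results for $SU(3)$, $G_2$ and $E_8$}\label{sec:ex}

For two regular classes in a simple group, $\Sg$ maximizes $f$, and $c=|\Sg^+|-n$. This vanishes only for $SU(2)$, where Theorem \ref{closed} gives the Clebsch--Gordan series of \cite{KBM}.

\subsection{The group $SU(3)$}

A noncentral class is regular or has centralizer $U(2)$. Let $\omega$ be the character by which $Z$ acts on $\alpha\otimes\beta$. If $B$ is regular, Corollary \ref{scope} gives
\[
\PAB\simeq N\bigoplus_{\gamma\in\widehat T,\ \gamma|_Z=\omega}\int_P^\oplus\Pi^{\exp t}_\gamma\,dt,
\qquad
N=\begin{cases}\infty,&A\text{ regular},\\ d_\alpha,&N_A\cong U(2),\end{cases}
\]
where $P$ is a polygon.

Now take representatives $\diag(a_1,a_2,a_2)$ and $\diag(b_1,b_2,b_2)$, and identify both centralizers with $U(2)$ through the lower block. The function $f$ is maximal at $\Psi=\{\pm(e_1-e_2)\}$. So $c=0$, the polytope $P$ is a segment, and $H=\{\diag(z,z,z^{-2})\}$. Here the classes in $AB$ are represented as $\diag(z_1,z_2,a_2b_2)$.

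Let $\alpha$ and $\beta$ have highest weights $(k_1,k_2)$ and $(l_1,l_2)$. By \eqref{weyl}, the multiplicity of $\gamma(t)=t_1^{m_1}t_2^{m_2}$ is the number of integer pairs $(i,j)$ with
\[
0\le i\le k_1-k_2,\qquad 0\le j\le l_1-l_2,\qquad 3(i+j)=k_1+l_1-2k_2-2l_2-m_1-m_2 .
\]

\subsection{The groups $G_2$ and $E_8$}

In $G_2$ let $N_A=SU(3)$ and $N_B\cong U(2)$. Then $f(\Sg)=2$ is the maximum and $q(\Sg)=0$. So $H$ is trivial, and every $\gamma\in\widehat T$ occurs with multiplicity $d_\alpha d_\beta$.

In $E_8$ let $A=B$ be the class of involutions of type $\sD_8$. Then $\dim P=8$ and $c=0$, but $H$ has order $256$ while $Z$ is trivial. For trivial $\alpha$ and $\beta$ we find
\[
\Pi^A_1\otimes\Pi^A_1\simeq\bigoplus_{\gamma\in2\widehat T}\int_P^\oplus\Pi^{\exp t}_\gamma\,dt .
\]

\section{Conclusion}

For a simply connected compact Lie group, Theorems \ref{closed} and \ref{roots} and Proposition \ref{comp} reduce all fusion rules of $\DG$ to root counting and to the branching rules of compact groups. The inequalities which define $P$ are known \cite{TW}. For other connected Lie groups, Theorem \ref{list} still decides whether the multiplicities are finite, but they are given as the sums of Corollary \ref{conn} and not by a single term. For disconnected groups, and for groups which are not Lie groups, we have only the general formula of Theorem \ref{general}. We have not computed Clebsch--Gordan coefficients in explicit bases.

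\appendix
\section{Some results on measures and group actions}

A continuous surjection of compact metric spaces has a Borel section \cite{FM}. Applied to $G\to\Conj(G)$, this gives the representatives $g_C$. To obtain $u_\xi,v_\xi$, first apply it to $G\times G\to X/G$. Then apply it to the map $(k,g)\mapsto(g,kgk^{-1})$ onto its image, in order to conjugate $xy$ to $g_{C(\xi)}$. For disintegration and iterated direct integrals see \cite{Di}.

The following inequality is due to Bredon \cite[p.~194]{Br}. We include a proof of the linear case, which is all we need.

\begin{lem}\label{bredon}
Let a compact Lie group $K$ with maximal torus $S$ act orthogonally on $V$, with principal isotropy group $H$. Then $\dim V/K\ge\dim V^S+\rk K-\rk H$.
\end{lem}

\begin{proof}
We use induction on $\dim V$. We may assume that $K$ is connected, $V\neq0$ and $V^K=0$. For $v\ne0$, the slice representation $\mathcal N_v$ of $K_v$ has smaller dimension, and has the same cohomogeneity and principal isotropy group. So it is enough to find $v\neq 0$ with
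\[
\dim\mathcal N_v^{S_v}+\rk K_v\ge\dim V^S+\rk K,
\]
where $S_v$ is a maximal torus of $K_v$. If $V^S\ne0$, take $v\in V^S$. Then $(\mathfrak kv)^S=0$, and equality holds. If $V^S=0$, take $v$ in a weight plane of $S$. Then $\rk K_v\ge\rk K-1$, and $v\in\mathcal N_v^{S_v}$.
\end{proof}

\end{document}
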